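\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}

\begin{document}

\title[A short proof for the polyharmonic operator]{A short proof of
uniqueness for first order perturbations of the polyharmonic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krupchyk, Lassas and Uhlmann that the
Cauchy data of $(-\Delta)^m+A(x)\cdot D+q(x)$, $m\ge 2$, on a bounded domain in
$\R^n$, $n\ge 3$, determine $A$ and $q$. Both coefficients are obtained from one
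inequality, proved by means of Fourier series and a Neumann series. The
coefficients need only be bounded, and no condition on $A$ at the boundary is
required.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $n\ge 3$ and $m\ge 2$, and let $\Omega$ be a bounded domain in $\R^n$ whose
boundary is of class $C^\infty$, with outer unit normal $\nu$. To
$A\in L^\infty(\Omega,\C^n)$ and $q\in L^\infty(\Omega,\C)$ we associate the
operator
\[
\mathcal{L}_{A,q}=(-\Delta)^m+A(x)\cdot D+q(x),\qquad D=i^{-1}\nabla,
\]
and its set of Cauchy data,
\[
\mathcal{C}_{A,q}=\big\{(u,\p_\nu u,\dots,\p_\nu^{2m-1}u)|_{\p\Omega}:\
u\in H^{2m}(\Omega),\ \mathcal{L}_{A,q}u=0\ \textrm{in }\Omega\big\}.
\]
If $0$ is not a Dirichlet eigenvalue of $\mathcal{L}_{A,q}$, the first $m$ of
these traces can be prescribed freely and determine the last $m$. The resulting
map $\mathcal{N}_{A,q}$ is the Dirichlet--to--Neumann map, and
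$\mathcal{C}_{A,q}$ is its graph. The inverse problem is to find $A$ and $q$
from these data.

For $m=1$, conjugation by $e^{i\psi}$ with $\psi\in C_0^\infty(\Omega)$ preserves
the Cauchy data and adds $2\nabla\psi$ to $A$, so that uniqueness fails, see
\cite{Sun}. Krupchyk, Lassas and Uhlmann \cite{KLU} discovered that for $m\ge 2$
the map $\mathcal{N}_{A,q}$ determines both coefficients. Their Theorem 1.1
concerns bounded $q$ and Lipschitz $A$ vanishing on $\p\Omega$. Their Theorems
1.2 and 1.3 remove the vanishing condition, when the coefficients are smooth and
when $\p\Omega$ is connected, respectively. Zeroth order perturbations of the
biharmonic operator had been treated in \cite{Ikehata, Isakov}. Later work
allows rough coefficients, including distributions \cite{Assylbekov, AI, BG, BFG},
and perturbations of higher order \cite{BhGh, BKS, BFG}. The linearized problem
is studied in \cite{SahooSalo}.

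The aim of this paper is to give an elementary proof of the following statement,
which contains all three theorems of \cite{KLU}. The contribution lies in the
proof, since the cited works already allow coefficients rougher than these.

\begin{thm}
\label{thm_main}
Let $n\ge 3$, $m\ge 2$, and let $\Omega\subset\R^n$ be a bounded domain with
$C^\infty$-boundary. Suppose that $A^{(j)}\in L^\infty(\Omega,\C^n)$ and
$q^{(j)}\in L^\infty(\Omega,\C)$, $j=1,2$, satisfy
$\mathcal{C}_{A^{(1)},q^{(1)}}=\mathcal{C}_{A^{(2)},q^{(2)}}$. Then
$A^{(1)}=A^{(2)}$ and $q^{(1)}=q^{(2)}$ almost everywhere in $\Omega$. In
particular, this conclusion holds if the two Dirichlet--to--Neumann maps are
defined and equal.
\end{thm}

The earlier proofs known to us follow the method of Sylvester and Uhlmann
\cite{SU}. Two families of complex geometric optics solutions with matched
phases, one of them for an adjoint operator, are inserted into an integral
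identity. Constant amplitudes yield only the curl of $A=A^{(2)}-A^{(1)}$, and
further solutions of the transport equation are needed to exclude gradients. In
\cite{KLU}, vector fields that do not vanish on $\p\Omega$ require in addition
either a pseudodifferential boundary reconstruction or complex analysis on plane
sections of $\Omega$.

Here we use only the solution $u_1\approx e^{ix\cdot\zeta/h}$,
$\zeta\cdot\zeta=0$, of the first equation, with amplitude $1$. Let $u_2$ solve
the second equation with the same Cauchy data. Then $(-\Delta)^m(u_1-u_2)$ is
approximately $(h^{-1}\zeta\cdot A+q)e^{ix\cdot\zeta/h}$, where
$q=q^{(2)}-q^{(1)}$, and its Fourier transform contains the symbol of
$(-\Delta)^m$ as a factor. As $h\to 0$, this gives
\begin{equation}
\label{eq_idea}
|\zeta\cdot\hat A(\xi)|\le C|\zeta\cdot\xi|^m,\qquad \xi\in\R^n,
\end{equation}
uniformly for $\zeta=\mu_1+i\mu_2$ with $\mu_1,\mu_2\in\R^n$ orthonormal. The
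left hand side is linear in $\zeta$, while the right hand side vanishes to order
$m\ge2$, and this forces $\hat A=0$. The point is to keep the directions
$\zeta$ that are not orthogonal to $\xi$. The proof then needs no adjoint
equation, no matching of phases, no transport equation, no potential for a
curl--free field and no boundary determination.

Several ingredients come from earlier work. The construction of a Green operator
by Fourier series on a shifted lattice is due to H\"ahner \cite{Hahner}; it takes
the place of the Carleman estimates and the Hahn--Banach argument of \cite{KLU}.
Testing a complex geometric optics solution against a pure exponential is the
idea behind the scattering transform of \cite{Nachman, Novikov}. Weighted
estimates for the difference of two solutions appear in \cite{BU}, and they have
recently been applied to differences with vanishing Cauchy data in the
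anisotropic Calder\'on problem \cite{Lin} and in elasticity \cite{OpenAI}.
Finally, since differentiation of $e^{-ix\cdot\xi}$ in $\xi$ produces polynomial
factors, the high order vanishing in \eqref{eq_idea} is a counterpart of the
non-constant amplitudes and moment identities of
\cite{KLU, BKS, SahooSalo, BFG}. We have not found the route through
\eqref{eq_idea} in the literature.

None of these papers is used in the proof. Apart from elementary Fourier
analysis, we rely only on the following form of the trace theorem, see
\cite[Chapter 1, Theorem 11.5]{LM}: a function $w\in H^{2m}(\Omega)$ with
$\p_\nu^jw|_{\p\Omega}=0$ for $0\le j\le 2m-1$ belongs to $H^{2m}_0(\Omega)$, the
closure of $C_0^\infty(\Omega)$ in $H^{2m}(\Omega)$.

The paper is organized as follows. Section 2 provides the Green operator and the
solution $u_1$. Section 3 contains the basic inequality and the deduction of
Theorem \ref{thm_main} from it.

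\section{Construction of complex geometric optics solutions}

The dot product on $\C^n$ is bilinear, and $|\cdot|$ is the Hermitian norm. Let
\[
\mathcal{V}=\{\mu_1+i\mu_2:\ \mu_1,\mu_2\in\R^n,\ |\mu_1|=|\mu_2|=1,\
\mu_1\cdot\mu_2=0\}.
\]
For $\zeta=\mu_1+i\mu_2\in\mathcal{V}$ and $0<h\le 1$ we have
$\zeta\cdot\zeta=0$, so that the function
\[
u_0(x)=e^{ix\cdot\zeta/h}
\]
is harmonic. We equip $L^2(\Omega)$ and $H^1(\Omega)$ with the equivalent norms
\[
\|u\|_0=\|e^{x\cdot\mu_2/h}u\|_{L^2(\Omega)},\qquad
\|u\|_1=\big(\|u\|_0^2+\|hDu\|_0^2\big)^{1/2}.
\]
Then $\|u_0\|_1^2=3|\Omega|$, and
\begin{equation}
\label{eq_V}
\|(A\cdot D+q)u\|_0\le\big(h^{-1}\|A\|_{L^\infty}+\|q\|_{L^\infty}\big)\|u\|_1 .
\end{equation}
For $f\in L^2(\Omega)$ and $z\in\C^n$, we write
$\hat f(z)=\int_\Omega e^{-ix\cdot z}f(x)\,dx$. Integration by parts for
$w\in C_0^\infty(\Omega)$, followed by a density argument, gives
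\begin{equation}
\label{eq_symbol}
\hat{(-\Delta)^mw}(z)=(z\cdot z)^m\,\hat w(z),\qquad
w\in H^{2m}_0(\Omega),\quad z\in\C^n.
\end{equation}

Throughout, the constants $C>0$ and $h_0\in(0,1]$ depend only on $n$, $m$,
$\Omega$ and the $L^\infty$ norms of the coefficients. In particular, they are
independent of $h$ and $\zeta$.

\begin{prop}
\label{prop_green}
Let $A\in L^\infty(\Omega,\C^n)$ and $q\in L^\infty(\Omega,\C)$. For
$\zeta\in\mathcal{V}$ and $0<h\le h_0$ there is a linear operator
$G:L^2(\Omega)\to H^{2m}(\Omega)$ such that
\begin{equation}
\label{eq_green}
\mathcal{L}_{A,q}Gf=f,\qquad G\mathcal{L}_{A,q}w=w,\qquad
\|Gf\|_1\le Ch^m\|f\|_0,
\end{equation}
for all $f\in L^2(\Omega)$ and $w\in H_0^{2m}(\Omega)$.
\end{prop}

\begin{proof}
We first construct such an operator, called $E$, for $A=0$ and $q=0$. Fix $R$
with $\Omega\subset\{|x|<R\}$, extend $\mu_1,\mu_2$ to an orthonormal basis
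$\mu_1,\dots,\mu_n$ of $\R^n$, and set
\[
Q=\{x:\ |x\cdot\mu_j|<R,\ 1\le j\le n\},\quad
\Gamma=\Big\{\frac{\zeta}{h}+\frac{\pi}{R}\Big(\frac{\mu_2}{2}
+\sum_{j=1}^nk_j\mu_j\Big):\ k\in\Z^n\Big\}.
\]
For $z\in\Gamma$ we have $\Im z=\mu_2/h$, and so
$e^{x\cdot\mu_2/h}e^{ix\cdot z}=e^{ix\cdot\Re z}$. These functions are the usual
Fourier basis of the cube $Q\supset\Omega$, multiplied by a common factor of
modulus one. Hence the $e^{ix\cdot z}$, $z\in\Gamma$, form an orthogonal basis of
$L^2(Q,e^{2x\cdot\mu_2/h}dx)$, and for $f\in L^2(\Omega)$, extended by zero,
\begin{equation}
\label{eq_fourier}
f=\frac{1}{|Q|}\sum_{z\in\Gamma}\hat f(z)e^{ix\cdot z},\qquad
\|f\|_0^2=\frac{1}{|Q|}\sum_{z\in\Gamma}|\hat f(z)|^2 .
\end{equation}
For $z\in\Gamma$, put $t=h|z\cdot z|$. Then
\[
t\ge h|\Im(z\cdot z)|=2|\mu_2\cdot\Re z|=\frac{\pi}{R}|2k_2+1|\ge\frac{\pi}{R},
\]
while $|z|^2=\Re(z\cdot z)+2h^{-2}\le|z\cdot z|+2h^{-2}$. Therefore,
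\begin{equation}
\label{eq_lower}
1+|hz|^2\le 3+t\le Ct^{2m}=Ch^{2m}|z\cdot z|^{2m}.
\end{equation}
The same two bounds show that $(1+|z|^2)/|z\cdot z|$ is bounded on $\Gamma$ when
$h$ is fixed. Consequently, the series
\[
Ef=\frac{1}{|Q|}\sum_{z\in\Gamma}\frac{\hat f(z)}{(z\cdot z)^m}\,e^{ix\cdot z}
\]
converges in $H^{2m}(Q)$, and we restrict its sum to $\Omega$. By
\eqref{eq_fourier} we have $(-\Delta)^mEf=f$, and by \eqref{eq_symbol} and
\eqref{eq_fourier} we have $E(-\Delta)^mw=w$ for $w\in H^{2m}_0(\Omega)$.
Parseval's identity and \eqref{eq_lower} give
\[
\|Ef\|_1^2\le\frac{1}{|Q|}\sum_{z\in\Gamma}
\frac{1+|hz|^2}{|z\cdot z|^{2m}}\,|\hat f(z)|^2\le Ch^{2m}\|f\|_0^2 .
\]

In the general case, let $V=A\cdot D+q$, so that $\mathcal{L}_{A,q}E=I+VE$. By
\eqref{eq_V}, $\|VEf\|_0\le Ch^{m-1}\|f\|_0$. Since $m\ge2$, we may choose $h_0$
so that $Ch_0^{m-1}\le 1/2$. The Neumann series then inverts $I+VE$ on
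$(L^2(\Omega),\|\cdot\|_0)$, with an inverse of norm at most $2$. The operator
\[
G=E(I+VE)^{-1}
\]
has the first and third properties in \eqref{eq_green}. Finally, every
$w\in H^{2m}_0(\Omega)$ is of the form $Eg$, with $g=(-\Delta)^mw$, and thus
$G\mathcal{L}_{A,q}w=G(I+VE)g=Eg=w$.
\end{proof}

Since $u_0$ is harmonic, $\mathcal{L}_{A,q}u_0=(A\cdot D+q)u_0$, and
$\|\mathcal{L}_{A,q}u_0\|_0\le C/h$ by \eqref{eq_V}. Setting
$u=u_0-G\mathcal{L}_{A,q}u_0$, we obtain the solutions that we need.

\begin{prop}
\label{prop_cgo}
Let $A\in L^\infty(\Omega,\C^n)$ and $q\in L^\infty(\Omega,\C)$. For
$\zeta\in\mathcal{V}$ and $0<h\le h_0$ there is $u\in H^{2m}(\Omega)$ with
$\mathcal{L}_{A,q}u=0$ in $\Omega$ and $\|u-u_0\|_1\le Ch^{m-1}$.
\end{prop}

\section{Proof of Theorem \ref{thm_main}}

Write $V_j=A^{(j)}\cdot D+q^{(j)}$ and $\mathcal{L}_j=(-\Delta)^m+V_j$ for
$j=1,2$. From now on,
\[
A=A^{(2)}-A^{(1)},\qquad q=q^{(2)}-q^{(1)},\qquad V=V_2-V_1=A\cdot D+q.
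\]
With $\delta=h^{-1}\|A\|_{L^\infty}+\|q\|_{L^\infty}$, the estimate \eqref{eq_V}
gives
\begin{equation}
\label{eq_delta}
\|Vu\|_0\le\delta\|u\|_1,\qquad \|V_2u\|_0\le Ch^{-1}\|u\|_1,\qquad
u\in H^1(\Omega).
\end{equation}
The equality of the Cauchy data is used only in the following result.

\begin{prop}
\label{prop_main}
Under the assumptions of Theorem \ref{thm_main}, we have
\begin{equation}
\label{eq_main}
\big|h^{-1}\zeta\cdot\hat A(\xi)+\hat q(\xi)\big|\le
C\delta\Big(\big|2\zeta\cdot\xi+h|\xi|^2\big|^m+h^{m-1}\Big)
\end{equation}
for all $\xi\in\R^n$, $\zeta\in\mathcal{V}$ and $0<h\le h_0$.
\end{prop}

\begin{proof}
Let $u_1$ be the solution of $\mathcal{L}_1u_1=0$ given by Proposition
\ref{prop_cgo}, so that $\|u_1-u_0\|_1\le Ch^{m-1}$ and $\|u_1\|_1\le C$. By
assumption, $\mathcal{L}_2u_2=0$ has a solution $u_2\in H^{2m}(\Omega)$ with the
same Cauchy data. By the trace theorem, $w=u_1-u_2\in H^{2m}_0(\Omega)$, and
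\begin{equation}
\label{eq_w}
\mathcal{L}_2w=\mathcal{L}_2u_1=Vu_1 .
\end{equation}
If $G$ is the operator of Proposition \ref{prop_green} for $\mathcal{L}_2$, it
follows that $w=GVu_1$, and hence $\|w\|_1\le Ch^m\delta$. We rewrite
\eqref{eq_w} as
\begin{equation}
\label{eq_w_2}
Vu_0=(-\Delta)^mw+r,\qquad r=V_2w-V(u_1-u_0),
\end{equation}
where $\|r\|_0\le Ch^{m-1}\delta$ by \eqref{eq_delta}.

Now take the Fourier transform of \eqref{eq_w_2} at the point $z=\xi+\zeta/h$.
Since $Vu_0=(h^{-1}\zeta\cdot A+q)u_0$, we get from \eqref{eq_symbol} that
\[
h^{-1}\zeta\cdot\hat A(\xi)+\hat q(\xi)=(z\cdot z)^m\,\hat w(z)+\hat r(z).
\]
Here $z\cdot z=h^{-1}(2\zeta\cdot\xi+h|\xi|^2)$, and
$|\hat f(z)|\le|\Omega|^{1/2}\|f\|_0$ for all $f\in L^2(\Omega)$ by the
Cauchy--Schwarz inequality. The bounds on $w$ and $r$ therefore give
\eqref{eq_main}.
\end{proof}

We first show that $A=0$. Fix $\xi\in\R^n$, multiply \eqref{eq_main} by $h$, and
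let $h\to0$. As $h\delta\to\|A\|_{L^\infty}$ and $h^{m-1}\to0$, we obtain
\begin{equation}
\label{eq_A}
|\zeta\cdot\hat A(\xi)|\le C|\zeta\cdot\xi|^m,\qquad \zeta\in\mathcal{V}.
\end{equation}
Given $a\in\R^n\setminus\{0\}$, let $\mu_1=a/|a|$. Since $n\ge3$, there is a unit
vector $\mu_2$ orthogonal to both $a$ and $\xi$. Averaging \eqref{eq_A} over the
two choices $\zeta=\mu_1\pm i\mu_2$, we find
\[
|a\cdot\hat A(\xi)|\le C|a|^{1-m}|a\cdot\xi|^m .
\]
Take here $a=b+s\eta$, where $b\in\R^n$ is arbitrary, $\eta$ is a unit vector
orthogonal to $\xi$, and $s>|b|$. Then
\[
\big|b\cdot\hat A(\xi)+s\,\eta\cdot\hat A(\xi)\big|\le
C|b+s\eta|^{1-m}|b\cdot\xi|^m\to0\quad\textrm{as } s\to\infty,
\]
because $m\ge2$. An affine function of $s$ with limit zero vanishes identically,
so $b\cdot\hat A(\xi)=0$. Since $b$ and $\xi$ are arbitrary, $A=0$.

Now $\delta=\|q\|_{L^\infty}$ does not depend on $h$. Given $\xi\in\R^n$, we use
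$n\ge 3$ again to choose $\zeta\in\mathcal{V}$ with $\zeta\cdot\xi=0$. Then
\eqref{eq_main} becomes
\[
|\hat q(\xi)|\le C\big(h^m|\xi|^{2m}+h^{m-1}\big).
\]
Letting $h\to0$, we get $\hat q(\xi)=0$. Hence $q=0$, and Theorem
\ref{thm_main} is proved. \qed

\begin{rem}
If $A=\nabla\psi$ with $\psi\in C_0^\infty(\Omega)$, then
$\zeta\cdot\hat A(\xi)=i(\zeta\cdot\xi)\hat\psi(\xi)$. Thus gradients satisfy
\eqref{eq_A} with exponent $1$, in agreement with the gauge invariance of the
second order problem, and any larger exponent excludes them.
\end{rem}

\begin{rem}
The smoothness of $\p\Omega$ served only to conclude that
$u_1-u_2\in H_0^{2m}(\Omega)$. The proof therefore applies to every bounded open
set, if the Cauchy data of a solution are defined to be its class in
$H^{2m}(\Omega)/H_0^{2m}(\Omega)$.
\end{rem}

\end{document}
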